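# Boussinesq–Klein–Gordon and Ostrovsky equations: lattice dynamics and lifetime of defects in cnoidal waves

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cnoidal waves with expansion and contraction defects have been proposed as generalised travelling waves of the Korteweg–de Vries equation, and simulations of the Boussinesq–Klein–Gordon (BKG) equation suggest that they are stable without rotation. We prove that, near the solitonic limit and for weak rotation, their crests move as the particles of a Toda chain on an elastic substrate. The result holds for the Ostrovsky equation and for the full bi-directional BKG equation with small counter-propagating perturbations. It covers times that can be exponentially long in an inverse power of the amplitude parameter. It follows that the defects are metastable. In scaled variables their lifetime has the exact order $[(1-m)^2+\Gamma/\ell]^{-1/2}$, where $m$ is the elliptic parameter, $\ell$ the wavelength and $\Gamma$ the rotation coefficient. When rotation dominates, an expansion defect turns into a contraction defect and back at an explicit frequency.

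## 1 Introduction

The Ostrovsky equation
$$
(f_t+\alpha_1ff_x+\beta_1f_{xxx})_x=\gamma_1f \tag{1.1}
$$
adds large-scale dispersion to the Korteweg–de Vries (KdV) equation. It was derived for a rotating ocean [1], and we refer to the term on the right as rotation. For $\beta_1\gamma_1>0$, a KdV soliton decays in a time of order $1/\gamma_1$ [2] and gives way to a wave packet [3]. A bi-directional parent of (1.1), arising for strain waves in layered solids [4], is the Boussinesq–Klein–Gordon (BKG) equation
$$
u_{tt}-c^2u_{xx}=\varepsilon\Big[\frac\alpha2(u^2)_{xx}+\beta u_{ttxx}-\gamma u\Big],\qquad \alpha\ne0,\quad\beta>0,\quad\gamma\ge0. \tag{1.2}
$$
Its periodic solutions are approximated by two counter-propagating Ostrovsky waves [5, 6]. The error estimates of [5] apply to smooth data and $t=O(1/\varepsilon)$. Logarithmically longer intervals have recently been reached for the related good Boussinesq equation [7].

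Nirunwiroj, Tseluiko and Khusnutdinova [8] introduced defects into cnoidal waves close to the solitonic limit. An expansion defect is a flat piece inserted at a trough, and a contraction defect is made by removing a piece there. These profiles satisfy the KdV conservation laws in a piecewise sense and were interpreted as generalised travelling waves. In [9] the same authors simulated (1.2). For $\gamma=0$ an expansion defect showed no visible evolution, despite counter-propagating perturbations, while for $\gamma>0$ it quickly produced a burst. The stability theorems for KdV cnoidal waves [10, 11] concern sufficiently small perturbations of a fixed periodic wave, and do not determine how such a defect evolves.

In this paper we determine that evolution for weak rotation. In the variables of Section 2, we prove that the $N$ crests in a period $L$ obey, up to a common drift and a small error,
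$$
\ddot x_j=16\big(e^{-(x_j-x_{j-1})}-e^{-(x_{j+1}-x_j)}\big)-\omega^2z_j,\qquad \omega^2=\frac{8N\Gamma}{L}, \tag{1.3}
$$
where $z_j$ is the displacement from equal spacing (Theorem 1). This is a Toda chain on an elastic substrate, a lattice studied in another context in [12]. We deduce matching upper and lower bounds for the lifetime of a defect (Theorem 2).

The formal description of soliton trains by Toda-type lattices is due to Gorshkov and Ostrovsky [13], and a formal theory of solitons on long waves with rotation is given in [14]. Rigorous laws of this kind are known on the line for two solitons of generalised KdV equations [15, 16] and for kink clusters [17]. From these works we take the use of corrected modulation parameters together with energy estimates.

Two further difficulties arise here. First, a defect carries radiation whose force on a crest can be as large as the Toda force. We remove this force using the isospectrality of the KdV flow [18]. Second, the energy of (1.2) in the moving frame has infinitely many directions of each sign [19], and its periodic waves can be unstable to short waves [20]. We therefore construct an adiabatic invariant for the counter-propagating waves.

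Section 2 sets up the problem and states the lattice law. Section 3 treats the crests, and Section 4 controls the counter-propagating waves and completes the proof. Section 5 applies the result to defects, and Section 6 discusses its scope.

## 2 Bi-directional formulation

A bar denotes the mean over a period. We consider periodic solutions of (1.2) with $\overline{u_t}=0$ and, if $\gamma>0$, with $\bar u=0$. An oscillating mean is treated in Section 4.5. Choose $\kappa>0$ and a level $u_b$, and put
$$
\begin{gathered}
\sigma=\varepsilon\beta\kappa^2,\qquad s^2=\frac{c^2+\varepsilon\alpha u_b}{1-\sigma},\qquad \Gamma=\frac{\gamma}{\beta s^2\kappa^4},\qquad A=\frac{2\beta s^2\kappa^2}{\alpha},\\
u=u_b+Av(\xi,T),\qquad \xi=\kappa(x-st),\qquad T=\tfrac12\sigma\kappa st .
\end{gathered} \tag{2.1}
$$
Then (1.2) becomes exactly
$$
\Lambda^2\Big(v_T-\frac\sigma4\partial^{-1}v_{TT}\Big)=\partial\big[(1-\partial^2)v-\mathcal N\big],\qquad \mathcal N=v^2-\Gamma\partial^{-2}v. \tag{2.2}
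$$
Here $\partial=\partial_\xi$, $\Lambda=(1-\sigma\partial^2)^{1/2}$, and $\partial^{-1}$ annihilates constants. The period in $\xi$ is $L$. For $\sigma=0$, (2.2) is the Ostrovsky equation in a moving frame.

We identify Fourier multipliers with their symbols on $k\in(2\pi/L)\mathbb Z$ and write $\langle k\rangle=(1+k^2)^{1/2}$. With $\theta=\sqrt{1-\sigma}$, let
$$
\nu=\frac{k}{\theta\Lambda},\qquad a_\pm=\frac{2\theta}{\sigma}(\Lambda\pm\theta),\qquad \Omega_\pm=\nu a_\pm=\frac2\sigma(k\pm\theta^2\nu).
$$
For $0<\sigma\le\frac12$ we have
$$
\begin{gathered}
a_-=\frac{2\theta\langle k\rangle^2}{\Lambda+\theta}\asymp\min\big(\langle k\rangle^2,\sigma^{-1/2}\langle k\rangle\big),\qquad a_+=a_-+\frac{4\theta^2}\sigma\asymp\frac\Lambda\sigma,\\
a_-^{-1}-a_+^{-1}=\langle k\rangle^{-2},\qquad \nu^2\lesssim\min(\sigma^{-1},a_-),\qquad \nu^2a_+\lesssim a_-/\sigma .
\end{gathered} \tag{2.3}
$$
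Define the left- and right-propagating components $f^+$ and $f^-$ by
$$
v=f^++f^-,\qquad v_T=i\nu(a_+f^++a_-f^-),
$$
where the bracket has zero mean. Then (2.2) is equivalent to
$$
f^\pm_T=i\nu(a_\pm f^\pm\pm\mathcal N). \tag{2.4}
$$

Let $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ refer to $L^2$ over a period. Let $(\cdot,\cdot)$ denote the integral of a product over $\mathbb R$, with periodic functions extended to the line. Put
$$
\|\phi\|_\pm=\|a_\pm^{1/2}\phi\|,\qquad \|\phi\|_*=\|a_-^{-1/2}\phi\|.
$$
Thus $\|\phi\|_{H^{1/2}}\lesssim\|\phi\|_-\lesssim\|\phi\|_{H^1}$, $\|\phi\|_-\le\|\phi\|_+$ and $\|\phi\|\lesssim\sqrt\sigma\|\phi\|_+$. System (2.4) has the form $f_T^\pm=\mp i\nu\,\delta\mathcal F/\delta f^\pm$, so it conserves
$$
\mathcal F=\tfrac12\|f^-\|_-^2-\tfrac12\|f^+\|_+^2-\tfrac13\langle v,v^2\rangle-\tfrac12\Gamma\|\partial^{-1}v\|^2. \tag{2.5}
$$
For $\sigma=0$ we set $a_-=\langle k\rangle^2$ and omit all $+$ components.

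For $\sigma>0$ the symbol $\nu$ is bounded, so (2.4) is locally well posed for $f^\pm\in H^1$, that is, for $u,u_t\in H^1$ (compare [5]). Solutions preserve smoothness and continue while this norm stays bounded. For $\sigma=0$ the same follows from Bourgain's argument for periodic KdV [21], since $\Gamma\partial^{-1}$ is a bounded Fourier multiplier.

The solitary wave $Q(\xi)=\frac32\operatorname{sech}^2(\xi/2)$ satisfies $Q-Q''=Q^2$ and $\int Q=\int Q^2=6$. For increasing positions $x_j$, $j\in\mathbb Z$, with $x_{j+N}=x_j+L$, define
$$
Q_j=Q(\cdot-x_j),\qquad U=\sum_{j\in\mathbb Z}Q_j,\qquad U^\pm=\mp a_\pm^{-1}(1-\partial^2)U .
$$
The functions $U^\pm$ are the components of the state $(v,v_T)=(U,0)$. The remainder and its norm are
$$
w^\pm=f^\pm-U^\pm,\qquad w=w^++w^-=v-U,\qquad \|w\|_E^2=\|w^-\|_-^2+\|w^+\|_+^2 .
$$
The lattice variables are
$$
r_j=x_{j+1}-x_j,\qquad p_j=\tfrac29(Q_j,w),\qquad z_j=x_j-\frac{jL}N-\frac1N\sum_{l=1}^N\Big(x_l-\frac{lL}N\Big).
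$$
The right-hand side of (1.3) is $\Phi_j=-\partial\mathcal V/\partial x_j$, where
$$
\mathcal V=\sum_{j=1}^N\big(16e^{-r_j}+\tfrac12\omega^2z_j^2\big).
$$
It depends only on the gaps $r_j$.

**Theorem 1.** *There is an absolute constant $n$, and for each $N\ge2$ there are $\eta_0,C>0$, with the following property. Let $L\ge1$, $\sigma,\Gamma\ge0$ and $\mu>0$ satisfy*
$$
L^n\eta\le\eta_0,\qquad \eta:=\sigma^{1/4}+\mu .
$$
*Suppose that, relative to some positions $x_j^0$, the initial data satisfy*
$$
\|w^0\|_E^2+\sum_{j=1}^Ne^{-r_j^0}+\Gamma L\le\mu^2,\qquad \|w^{0,\pm}\|_{H^1}\le1. \tag{2.6}
$$
*Then the solution of (2.2) exists for $0\le T\le L^2/\mu$, and there are continuous positions $x_j(T)$ such that*
$$
\|w\|_E^2+\sum_{j=1}^Ne^{-r_j}\le C\mu^2,\qquad \Big|\|w^+\|_+^2-\|w^{0,+}\|_+^2\Big|\le CL^n\eta\mu^2, \tag{2.7}
$$
$$
\Big|r_j-r_j^0-\int_0^T(p_{j+1}-p_j)\,dT'\Big|+\frac1\mu\Big|p_j-p_j^0-\int_0^T\Phi_j\,dT'\Big|\le CL^n\eta. \tag{2.8}
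$$

Estimate (2.7) says that the train persists and that the energy of the counter-propagating waves is almost constant. Estimate (2.8) is the integrated form of (1.3).

## 3 Train of solitary waves

### 3.1 Preliminary estimates

By approximation we may assume that the solution is smooth. Constants in $\lesssim$ depend only on $N$. We write $\tilde O(Y)$ for a quantity bounded by $CL^{n'}Y$ with an absolute exponent $n'$. Finitely many such exponents occur, and $n\ge1$ is chosen larger than all of them. Hence any $\tilde O(\eta)$ is small when $\eta_0$ is small. Since $r_j^0\le L$, we have $\mu\ge e^{-L/2}$, so $L$ is large.

Put $K=\exp(L^8\sigma^{-1/2})$. We work on an interval $[0,T_1]$, $T_1\le L^2/\mu$, on which
$$
\|w\|_E^2+\sum_{j=1}^Ne^{-r_j}\le L^2\mu^2,\qquad \|w^\pm\|_{H^1}\le K^{1/8}, \tag{3.1}
$$
with the positions fixed in Section 3.2. Both bounds will be improved in Section 4. The second is not needed if $\sigma=0$.

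The Fourier transform of $Q$ is $6\pi q/\sinh\pi q$. The Fourier coefficients of $U$ therefore satisfy
$$
\sum_q\langle q\rangle^4e^{|q|}\big(|\hat U(q)|+|\partial_{x_j}\hat U(q)|\big)\lesssim1. \tag{3.2}
$$
As $a_-(k)\lesssim\langle k-k'\rangle^2a_-(k')$, multiplication by $U$ is bounded in $\|\cdot\|_-$ and $\|\cdot\|_*$. For multiplication by $w^\pm$ we use an argument of Brezis–Gallouët type [22].

**Lemma 1.** *Under (3.1),*
$$
\sum_k|\hat w^\pm(k)|\lesssim L^5\mu,\qquad \|w^\pm\phi\|_-\lesssim L^5\mu\|\phi\|_-,\qquad \|w^\pm\phi\|_*\lesssim L^5\mu\|\phi\|_* .
$$
*The same holds if the Fourier coefficients of $w^\pm$ are replaced by their moduli.*

*Proof.* For $\sigma=0$ this is standard, so let $\sigma>0$. By (2.3) and the Cauchy–Schwarz inequality,
$$
\sum_{|k|\le M}|\hat\phi(k)|\lesssim\lambda_M\|\phi\|_-,\qquad \lambda_M^2=1+\sqrt\sigma\ln(2+M).
$$
We have $\lambda_K\lesssim L^4$ and $\sum_{|k|>K}|\hat w^\pm|\lesssim K^{-1/2}\|w^\pm\|_{H^1}\le\mu$. This gives the first bound.

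In the product $w^\pm\phi$, move the weight $a_-^{1/2}$ to the factor with the larger frequency. If this factor is $\phi$, the first bound applies. If it is $w^\pm$, its frequencies up to $K$ contribute $\lesssim\lambda_K\|w^\pm\|_-\|\phi\|_-$. A dyadic block of frequencies $M\ge K$ contributes $\lesssim\sigma^{-1/4}M^{-1/2}K^{1/8}\lambda_{2M}\|\phi\|_-$. These blocks sum to
$$
\lesssim\sigma^{-1/4}K^{-1/4}\|\phi\|_-\le\mu\|\phi\|_-.
$$
This proves the second bound, and the third follows by duality. ∎

A product of two different $Q_j$, or of their derivatives, is $\tilde O(\mu^2)$ in $L^1\cap L^\infty(\mathbb R)$. This remains true with a weight $\xi-x_j$ and after summation over the other index. In particular $R=U^2-\sum_jQ_j^2$ is $\tilde O(\mu^2)$ in $H^1$. From (2.4),
$$
w^\pm_T=i\Omega_\pm w^\pm\pm i\nu\rho-U_T^\pm,\qquad \rho=\mathcal N-(1-\partial^2)U=2Uw+w^2+R-\Gamma\partial^{-2}v . \tag{3.3}
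$$
Also $v_T=i\nu(a_+w^++a_-w^-)$. Lemma 1 and (2.3) give
$$
\|\rho\|_-=\tilde O(\mu),\qquad \|\rho-2Uw\|_-=\tilde O(\mu^2),\qquad \|v_T\|_*=\tilde O(\sigma^{-1/2}\mu). \tag{3.4}
$$

### 3.2 Motion of the crests

Introduce
$$
y=\Lambda^2\Big(w-\frac\sigma4\partial^{-1}v_T\Big)=\tfrac12\Lambda\big[(\Lambda+\theta)w^-+(\Lambda-\theta)w^+\big].
$$
Then
$$
\|y-w^-\|_{H^{-2}}+\|w-w^-\|=\tilde O(\sqrt\sigma\mu), \tag{3.5}
$$
and (2.2) reads
$$
y_T=W_\xi,\qquad W=\sum_l\dot x_l\Lambda^2Q_l+(1-\partial^2)w-\rho. \tag{3.6}
$$

We fix the positions by the $N$ conditions $(Q_j',y)=0$. Their Jacobian in $x_1,\dots,x_N$ is $(Q',\Lambda^2Q')$ times the identity, plus $\tilde O(\mu)$. By the implicit function theorem they have a solution with $|x_j(0)-x_j^0|\lesssim\mu$, which continues while (3.1) holds.

The initial shift preserves (2.6) up to a constant. It changes $p_j$ by $\tilde O(\mu^2)$, because $(Q,Q')=0$, and it changes $\|w^+\|_+$ by $O(\sqrt\sigma\mu)$. Differentiating the conditions and using (3.6) gives
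$$
\dot x_j=\tilde O(\mu). \tag{3.7}
$$

**Lemma 2.** *There are $X_j=x_j+\tilde O(\mu)$ and $P_j=p_j+\tilde O(\eta\mu)$ such that*
$$
\dot X_j=P_j+\tfrac23\overline W+\tilde O(\eta\mu),\qquad \dot P_j=\Phi_j+\tilde O(\eta\mu^2). \tag{3.8}
$$

*Proof.* Let $\mathcal L_j=1-\partial^2-2Q_j$ and $\Theta_j=Q_j+\frac12(\xi-x_j)Q_j'$. Then
$$
\mathcal L_jQ_j'=0,\qquad \mathcal L_j\Theta_j=-Q_j,\qquad (\Theta_j,Q_j)=\tfrac92,\qquad (\Theta_j,1)=3.
$$

*Positions.* Put $Z_j=\partial^{-1}\sum_l\Theta_{j+lN}$. By (3.4), (3.6) and (3.7),
$$
\frac{d}{dT}\langle Z_j,y\rangle=-(\Theta_j,W)+3\overline W+\tilde O(\mu^2)=-\tfrac92\dot x_j+(Q_j,w)+3\overline W+\tilde O(\eta\mu).
$$
Thus $X_j=x_j+\frac29\langle Z_j,y\rangle$ satisfies the first equation with $p_j$ in place of $P_j$, which is sufficient.

*The lattice force.* We claim that
$$
(Q_j',R)+\Gamma(Q_j,\partial^{-1}U)=\tfrac92\Phi_j+\tilde O(\mu^3). \tag{3.9}
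$$
Terms of $(Q_j',R)$ with three distinct indices sum to $\tilde O(\mu^4)$. The others equal $-\sum_{l\ne j}(Q_j^2,Q_l')$. On the whole line, $Q'(\xi)=6e^{\xi}+O(e^{3\xi/2})$. Also $\int Q^2e^{\xi}\,d\xi=12$, as follows from $Q=\frac12e^{-|\cdot|}*Q^2$ by letting $\xi\to\infty$. Since $Q$ is even,
$$
(Q_j',R)=72(e^{-r_{j-1}}-e^{-r_j})+\tilde O(\mu^3).
$$

Next, $\partial^{-1}U=Q*\Sigma$, where $\Sigma$ is the sum of the translates by $x_1,\dots,x_N$ of the periodic sawtooth equal to $\frac12-\xi/L$ on $(0,L)$. For $-r_{j-1}<\xi<r_j$,
$$
\Sigma(x_j+\xi)=\sum_{l=1}^{N-1}\Big(\frac12-\frac{x_j-x_{j-l}}L\Big)+\frac12\operatorname{sgn}\xi-\frac{N\xi}L .
$$
The sum equals $-Nz_j/L$, and the remaining terms are odd. The function $Q*Q$ is even, has integral $36$ and decays like $|\xi|e^{-|\xi|}$. Hence $(Q_j,\partial^{-1}U)=-36Nz_j/L+\tilde O(\mu^2)$, which proves (3.9).

Using $(Q_j',y)=0$, $(Q_j,\Lambda^2Q_j')=0$ and $\mathcal L_jQ_j'=0$, we now obtain from (3.6)
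$$
\frac d{dT}(Q_j,y)=\tfrac92\Phi_j+(Q_j',w^2)+\tilde O(\mu^3). \tag{3.10}
$$

*The force of the radiation.* The term $(Q_j',w^2)$ can be as large as $\Phi_j$. We show that it is almost a time derivative.

The operator $-\partial^2-Q_j/3$ on the line has the ground state $\psi_j=\frac12\operatorname{sech}((\xi-x_j)/2)$, with eigenvalue $-\frac14$ and $\psi_j^2=Q_j/6$. Let $\mathcal G_j$ be its reduced resolvent at this eigenvalue, and set
$$
B_j(\phi_1,\phi_2)=(\psi_j\phi_1,\mathcal G_j\psi_j\phi_2).
$$
Since $\mathcal G_j$ gains two derivatives,
$$
|B_j(\phi_1,\phi_2)|\lesssim\|\psi_j\phi_1\|_{H^{1/2}(\mathbb R)}\|\psi_j\phi_2\|_{H^{-5/2}(\mathbb R)}. \tag{3.11}
$$
Multiplication by $\psi_j$ maps each periodic Sobolev space into the corresponding space on the line, uniformly in $L\ge1$.

For small Schwartz $\phi$, second-order perturbation theory gives the lowest eigenvalue of $-\partial^2-(Q_j+\phi)/3$ as
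$$
-\tfrac14-\tfrac1{18}\big[(Q_j,\phi)+2B_j(\phi,\phi)\big]+O(\|\phi\|_\infty^3).
$$
This eigenvalue is analytic in $\phi$. Its derivative vanishes along the translation field $Q_j'+\phi'$ and along the KdV field $\partial(\mathcal L_j\phi-\phi^2)$ [18]. The first-order terms of the first identity and the second-order terms of the second give
$$
4B_j(\phi,Q_j')=(Q_j',\phi),\qquad 4B_j(\phi,\partial\mathcal L_j\phi)=-(Q_j',\phi^2). \tag{3.12}
$$
By cutting off at infinity, (3.12) extends to smooth periodic $\phi$.

By (3.3), $w_T^-+\dot x_jw^-_\xi=\partial\mathcal L_jw^-+\dot x_jQ_j'+e_j$, where
$$
e_j=i(\Omega_--k\langle k\rangle^2)w^--i(\nu-k)\rho-\partial(\rho-2Q_jw^-)-(U_T^-+\dot x_jQ_j')+\dot x_jw^-_\xi .
$$
For the first two terms we use
$$
|\Omega_--k\langle k\rangle^2|+|\nu-k|\lesssim\langle k\rangle^3\min(1,\sigma\langle k\rangle^2)\lesssim\sigma^{1/4}\langle k\rangle^{5/2}a_-^{1/2}.
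$$
For the others we use (3.4), (3.5), (3.7), the identity $U^-=\frac{\Lambda+\theta}{2\theta}U$, and $\sum_{l\ne j}\|\psi_jQ_l\|_{L^2(\mathbb R)}=\tilde O(\mu)$. The result is
$$
\|\psi_je_j\|_{H^{-5/2}(\mathbb R)}=\tilde O(\eta\mu).
$$
Therefore (3.11) and (3.12) give
$$
\frac d{dT}\,2B_j(w^-,w^-)=-(Q_j',(w^-)^2)+\dot x_j(Q_j',w^-)+\tilde O(\eta\mu^2).
$$
By (3.5) and $(Q_j',y)=0$, the right-hand side is $-(Q_j',w^2)+\tilde O(\eta\mu^2)$. Adding (3.10) proves the lemma with
$$
P_j=\tfrac29\big[(Q_j,y)+2B_j(w^-,w^-)\big].\qquad∎
$$

## 4 Counter-propagating perturbations

In Sections 4.1–4.3 we assume $\sigma>0$. Let $\Pi$ remove the mean, and define
$$
\zeta^\pm=f^\pm\pm a_\pm^{-1}\mathcal N=w^\pm\pm a_\pm^{-1}\rho,\qquad g^\pm=a_\pm^{1/2}\Pi\zeta^\pm .
$$
Then
$$
f_T^\pm=i\Omega_\pm\zeta^\pm,\qquad \zeta_T^\pm=i\Omega_\pm\zeta^\pm\pm a_\pm^{-1}\mathcal N_T. \tag{4.1}
$$
Since $a_+w^++a_-w^-$ has zero mean, (3.4) gives
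$$
\|g\|=\tilde O(\mu),\qquad \|g^+-a_+^{1/2}w^+\|+\|\zeta^+\|=\tilde O(\sqrt\sigma\mu). \tag{4.2}
$$

On pairs of zero-mean functions introduce
$$
\mathsf b=\begin{pmatrix}a_+^{-1/2}\Pi\\-a_-^{-1/2}\Pi\end{pmatrix},\qquad \mathsf J=\operatorname{diag}(\Omega_+,-\Omega_-),\qquad \mathsf H=\operatorname{diag}(1,-1)+2\mathsf bU\mathsf b^* .
$$
Both $\mathsf H$ and $\mathsf J$ are self-adjoint, and $v_T=i\mathsf b^*\mathsf Jg$. Hence
$$
g_T=i\mathsf{HJ}g+\mathsf be,\qquad e=2wv_T-\Gamma\partial^{-2}v_T . \tag{4.3}
$$
By Lemma 1 and (3.4),
$$
\|\mathsf be\|\lesssim\|e\|_*=\tilde O(\sigma^{-1/2}\mu^2),\qquad \|\mathcal N_T\|_*=\tilde O(\sigma^{-1/2}\mu). \tag{4.4}
$$

### 4.1 An adiabatic invariant

We separate the two directions by a Riccati transformation. As in averaging theory, a Fourier truncation makes the remainder exponentially small.

**Lemma 3.** *There is a self-adjoint operator $\mathsf K$, depending on the positions, with $\|\mathsf K\|+\|\partial_{x_j}\mathsf K\|\lesssim\sigma L$, such that $I(g)=\|g^+\|^2+\langle\mathsf Kg,g\rangle$ satisfies*
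$$
|I'(g)[i\mathsf{HJ}g]|\lesssim\sigma\mu\|g\|^2
$$
*for every smooth zero-mean pair $g$.*

*Proof.* For an operator with Fourier matrix $\mathsf Y(k,k')$, put
$$
\|\mathsf Y\|_{\mathcal A}=\sum_qe^{|q|}\sup_k|\mathsf Y(k,k-q)|.
$$
This norm is submultiplicative, is invariant under adjoints, and dominates the operator norm. Operators for which it is finite are bounded on all Sobolev spaces.

Write $\mathsf{HJ}=\operatorname{diag}(\Omega_+,\Omega_-)+\mathsf V$ and $q=k-k'$. By (2.3), the entries of all four blocks of $\mathsf V$ are $\lesssim\sigma^{-1/2}\langle q\rangle|\hat U(q)|$. So $\|\mathsf V\|_{\mathcal A}\lesssim\sigma^{-1/2}$. Since $|\nu(k)|\gtrsim1/L$ for $k\ne0$ and $\nu$ is uniformly Lipschitz, we also have
$$
|\mathsf V_{+-}(k,k')|\lesssim\langle q\rangle|\hat U(q)||\nu(k')|\lesssim L\langle q\rangle^2|\hat U(q)||\nu(k)|. \tag{4.5}
$$

Next, $\Omega_-'=\frac2\sigma(1-\theta\Lambda^{-3})\lesssim1+\nu^2$. For $|q|\le\sigma^{-1/4}$ this gives
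$$
|\Omega_-(k)-\Omega_-(k')|\lesssim\sigma^{-1/4}\big(\sigma^{-1/2}+\nu(k)^2\big)\lesssim\sigma^{-3/4}L|\nu(k)|.
$$
As $\Omega_+-\Omega_-=4\theta^2\nu/\sigma$ and $\sigma^{1/4}L$ is small, in this band
$$
|\Omega_+(k)-\Omega_-(k')|\ge|\nu(k)|/\sigma. \tag{4.6}
$$

Let $\mathsf T$ divide the entries in the band by $\Omega_+(k)-\Omega_-(k')$ and delete the others. By (4.5) and (4.6),
$$
\|\mathsf{TY}\|_{\mathcal A}\lesssim\sigma L\|\mathsf Y\|_{\mathcal A},\qquad \|\mathsf{TV}_{+-}\|_{\mathcal A}\lesssim\sigma L.
$$
Consider the equation
$$
\mathsf S=\mathsf{TY}(\mathsf S),\qquad \mathsf Y(\mathsf S)=\mathsf V_{+-}+\mathsf{SV}_{--}-\mathsf V_{++}\mathsf S-\mathsf{SV}_{-+}\mathsf S .
$$
Its right-hand side is a contraction, with constant $O(\sqrt\sigma L)$, on a ball of radius $C\sigma L$. By (3.2), the solution and its derivatives $\partial_{x_j}\mathsf S$ have $\mathcal A$-norm $\lesssim\sigma L$.

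The remainder $\mathsf R=\mathsf Y(\mathsf S)-(\Omega_+\mathsf S-\mathsf S\Omega_-)$ has entries only outside the band. Thus
$$
\|\mathsf R\|\lesssim\sigma^{-1/2}\exp(-\sigma^{-1/4})\lesssim\sigma\mu,
$$
because $\sigma^{-1/4}\ge L$ and $\mu\ge e^{-L/2}$.

Put $\mathsf P=(1,\mathsf S)$ and $\mathsf M=\Omega_++\mathsf V_{++}+\mathsf{SV}_{-+}$. Block multiplication gives
$$
\mathsf{PHJ}=\mathsf{MP}+(0,\mathsf R).
$$
For $\mathsf G=\mathsf{PHP}^*$, both $\mathsf G-1$ and $\partial_{x_j}\mathsf G$ have $\mathcal A$-norm $\lesssim\sigma L$. Moreover,
$$
\mathsf{MG}=\mathsf{PHJHP}^*-(0,\mathsf R)\mathsf{HP}^*,
$$
and the first term on the right is symmetric.

Define $I(g)=\langle\mathsf G^{-1}\mathsf Pg,\mathsf Pg\rangle$, which has the stated form. With $\chi=\mathsf G^{-1}\mathsf Pg$,
$$
I'(g)[i\mathsf{HJ}g]=2\operatorname{Re}\langle i\mathsf{MG}\chi+i\mathsf Rg^-,\chi\rangle=O(\|\mathsf R\|\,\|g\|^2).\qquad∎
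$$

### 4.2 Nonlinear interactions

**Lemma 4.** *Under (3.1), $\|w^+(T)\|_+^2=\|w^+(0)\|_+^2+\tilde O(\eta\mu^2)$.*

*Proof.* Write $\simeq$ for equality up to $\tilde O(\eta\mu^3)$ and the time derivative of a quantity $\tilde O(\mu^3)$. By (4.2) and $T\le L^2/\mu$, it suffices to show that $\dot I\simeq0$. Lemma 3, (3.7) and (4.2)–(4.4) give
$$
\dot I\simeq2\langle\Pi\zeta^+,e\rangle\simeq4\langle\Pi\zeta^+,wv_T\rangle .
$$
Now $v_T=w_T+U_T$. In every fixed Sobolev norm, $U_T^-=\tilde O(\mu)$ and $U_T^+=\tilde O(\sigma\mu)$. Also $\|a_+^{-1}\mathcal N_T\|_*=\tilde O(\sqrt\sigma\mu)$. Integrating by parts in time and using (4.1), we get
$$
\dot I\simeq2\langle\Pi\zeta^+,(w^2)_T\rangle\simeq-2\langle w_T^+,w^2\rangle\simeq2\langle w_T^-,(w^+)^2\rangle-2\langle w_T^+,(w^-)^2\rangle .
$$
Hence $\dot I\simeq2(\mathcal C_--\mathcal C_+)$, where $\mathcal C_\pm=\langle i\Omega_\pm\zeta^\pm,(w^\mp)^2\rangle$.

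We remove $\mathcal C_\pm$ by a normal form in the manner of [23]. Define
$$
\mathcal M_\pm(\phi_0,\phi_1)=L\sum_{\substack{k_0+k_1+k_2=0\\k_0\ne0}}\frac{\Omega_\pm(k_0)\,\hat\phi_0(k_0)\hat\phi_1(k_1)\hat w^\mp(k_2)}{\Omega_\pm(k_0)+\Omega_\mp(k_1)+\Omega_\mp(k_2)} .
$$
The denominator is $\pm\frac{2\theta^2}\sigma[\nu(k_0)-\nu(k_1)-\nu(k_2)]$. Since $\nu$ is odd and increasing, $\nu(k_1)+\nu(k_2)$ has the sign of $-k_0$. The modulus of the denominator is therefore at least $|\nu(k_0)|/\sigma$.

It follows that the multiplier is bounded by $\sigma a_-(k_0)$ in $\mathcal M_-$, and by $4+\sigma a_-(k_0)$ in $\mathcal M_+$. Lemma 1 gives
$$
\begin{aligned}
|\mathcal M_-|&\le\tilde O(\mu)\,\sigma\|\phi_0\|_-\|\phi_1\|_-,\\
|\mathcal M_+|&\le\tilde O(\mu)\Big[\sigma\|\phi_0\|_-\|\phi_1\|_-+\min\big(\|\phi_0\|_*\|\phi_1\|_-,\ \|\phi_0\|\,\|\phi_1\|\big)\Big].
\end{aligned} \tag{4.7}
$$
In particular $\mathcal M_\pm(\zeta^\pm,w^\mp)=\tilde O(\mu^3)$. By (3.3) and (4.1),
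$$
\frac d{dT}\mathcal M_\pm(\zeta^\pm,w^\mp)=\mathcal C_\pm\pm\mathcal M_\pm(a_\pm^{-1}\mathcal N_T,w^\mp)+2\mathcal M_\pm(\zeta^\pm,\mp i\nu\rho-U_T^\mp).
$$
All the forcing terms here are $\tilde O(\sigma^{-1/2}\mu)$ in $\|\cdot\|_-$. The terms of (4.7) with the factor $\sigma$ thus contribute $\tilde O(\sqrt\sigma\mu^3)$. So does the minimum, because
$$
\|a_+^{-1}\mathcal N_T\|_*+\|\zeta^+\|=\tilde O(\sqrt\sigma\mu),\qquad \|\nu\rho\|+\|U_T^-\|=\tilde O(\mu).
$$
Hence $\mathcal C_\pm\simeq0$. ∎

### 4.3 Short waves

**Lemma 5.** *Under (3.1), $\|w^\pm\|_{H^1}\lesssim K^{1/16}$.*

*Proof.* Let $h=\Lambda^{1/2}g$. By (2.3) and (3.4), $\|w^\pm\|_{H^1}\lesssim1+\|h\|$ and $\|h(0)\|\lesssim\sigma^{-1/2}$. We have
$$
h_T=i\mathsf{HJ}h+i[\Lambda^{1/2},\mathsf V]g+\Lambda^{1/2}\mathsf be .
$$
The commutator has norm $\lesssim\sigma^{-1/2}$, by (3.2) and the Lipschitz continuity of $\Lambda^{1/2}$. Further, $\Lambda^{1/2}a_\pm^{-1/2}\lesssim\sqrt\sigma+a_-^{-1/2}$ and $\|v_T\|\lesssim\sigma^{-1}\|h\|$. Lemma 1 then gives
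$$
\|\Lambda^{1/2}\mathsf be\|\lesssim\sqrt\sigma\|e\|+\|e\|_*\lesssim\sigma^{-1/2}\big(L^5\mu\|h\|+1\big).
$$

Consider $E_1=2I(h)-(\|h^+\|^2-\|h^-\|^2)\asymp\|h\|^2$. Put $\chi^\pm=a_\pm^{-1/2}h^\pm$, so that $\|\chi^\pm\|\lesssim\|g\|\le1$. The derivative of the bracket along $i\mathsf{HJ}h$ is
$$
4\big\langle\chi^++\chi^-,\,U(i\Omega_+\chi^++i\Omega_-\chi^-)\big\rangle .
$$
Since $i\Omega_\pm=\frac2\sigma\partial+O(\sigma^{-3/2})$, an integration by parts bounds this by $C\sigma^{-3/2}$. Together with Lemma 3 and (3.7),
$$
\dot E_1\lesssim\sigma^{-1/2}L^5\mu E_1+\sigma^{-1/2}E_1^{1/2}+\sigma^{-3/2}\lesssim\sigma^{-1/2}L^5\mu E_1+\sigma^{-3/2}\mu^{-1}.
$$
For $T\le L^2/\mu$, Gronwall's inequality and $\mu\ge e^{-L/2}$ give $E_1\le\exp(CL^7\sigma^{-1/2})\le K^{1/8}$. ∎

### 4.4 Proof of Theorem 1

We have $\Phi_j(X)=\Phi_j(x)+\tilde O(\mu^3)$ and $\sum_{j=1}^N\Phi_j=0$. By Lemma 2, the lattice energy $\frac12\sum_{j=1}^N P_j^2+\mathcal V(X)$ therefore has derivative $\tilde O(\eta\mu^3)$. It is initially $\lesssim\mu^2$, since $|z_j|\le L$ and $\Gamma L\le\mu^2$. Thus
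$$
\sum_{j=1}^NP_j^2+\mathcal V(x)\lesssim\mu^2. \tag{4.8}
$$

Let $\mathcal F_0(x)$ be the value of (2.5) at $f^\pm=U^\pm$. Its derivative in $x_j$ is the left-hand side of (3.9). By (3.7), $\mathcal F_0+\frac92\mathcal V$ changes by at most $\tilde O(\mu^3)$ on our interval. Expanding (2.5) gives
$$
\mathcal F=\mathcal F_0+\tfrac12\|w^-\|_-^2-\tfrac12\|w^+\|_+^2-\langle U,w^2\rangle+\tilde O(\mu^3),
$$
where the error includes the linear term $\langle\Gamma\partial^{-2}U-R,w\rangle$. Conservation of $\mathcal F$, Lemma 4, (3.5) and (4.8) now yield
$$
\|w^-\|_-^2-2\langle U,(w^-)^2\rangle\le C\mu^2. \tag{4.9}
$$

For one soliton, the classical coercivity estimate [24] states that, for some $c_0>0$,
$$
(\mathcal L_j\phi,\phi)\ge c_0\|\phi\|_{H^1(\mathbb R)}^2-C\big[(Q_j,\phi)^2+(Q_j',\phi)^2\big].
$$
Let $r=\min_jr_j$, which is large. Take a partition $\sum_j\chi_j^2=1$ with $\chi_j=1$ within $r/4$ of $x_j$, supported between the neighbouring crests, and with $|\chi_j'|\lesssim1/r$. Apply the estimate to $\chi_j\phi$ and sum over a period. The localisation errors are $O(r^{-2})\|\phi\|^2$. For $\sigma=0$ this gives
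$$
\|\phi\|_-^2-2\langle U,\phi^2\rangle\ge c_1\|\phi\|_-^2-C\sum_{j=1}^N\big[(Q_j,\phi)^2+(Q_j',\phi)^2\big]. \tag{4.10}
$$
For $\sigma>0$, split $\phi$ at the frequency $\sigma^{-1/4}$. On the low part, $a_-=\langle k\rangle^2(1+O(\sqrt\sigma))$. The high part has $L^2$ norm $\lesssim\sigma^{1/4}\|\phi\|_-$. So (4.10) persists with a smaller $c_1>0$.

Take $\phi=w^-$. Then $(Q_j,w^-)=\frac92P_j+\tilde O(\eta\mu)$ and $(Q_j',w^-)=\tilde O(\eta\mu)$. Estimates (4.8)–(4.10) and Lemma 4 give (2.7), with $C$ independent of $L$.

Since $L$ and $K$ are large, (2.7) and Lemma 5 strictly improve (3.1). By continuity, the solution and these bounds extend to $T=L^2/\mu$. Integrating (3.8) gives (2.8), because $\overline W$ cancels in the gaps. ∎

### 4.5 Oscillating mean

Let $\gamma>0$, and let the mean, which solves $\bar u_{tt}=-\varepsilon\gamma\bar u$, have amplitude at most $|A|$. Put
$$
\lambda^2=1+\frac{\varepsilon\alpha\bar u}{c^2},\qquad t'=\int_0^t\lambda\,dt,\qquad u=\bar u+\lambda^{-1/2}\hat u(x,t'),
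$$
and apply (2.1) to the zero-mean function $\hat u$. *Theorem 1 holds for $\hat u$ if, in addition, $\sigma\le\mu^6$.*

Indeed, $(\lambda^{-1/2}\hat u)_{tt}=\lambda^{3/2}\hat u_{t't'}+(\lambda^{-1/2})_{tt}\hat u$ and $\lambda=1+O(\sigma)$. The only change to (2.2) is that $\mathcal N$ acquires a term
$$
\mathcal N_1=b_1(T)v^2+b_2(T)v+b_3(T)\partial^{-2}v,\qquad |b_l|\lesssim\sigma,\quad|\dot b_l|\lesssim\sqrt{\sigma\Gamma}\le\mu^4 .
$$
It satisfies
$$
\|\mathcal N_1\|_-+\|\partial_T\mathcal N_1\|_*=\tilde O(\mu^4),\qquad \|\partial_T\mathcal N_1\|\lesssim\sigma\|v_T\|+1.
$$
Adding $\mathcal N_1$ to $\rho$ and $\partial_T\mathcal N_1$ to $e$ therefore changes none of the estimates. The potential of $\mathcal N_1$ adds $\tilde O(\sigma)$ to $\mathcal F$. The resulting energy has derivative $\tilde O(\mu^4)$, so (4.9) also remains valid.

## 5 Cnoidal wave with an expansion or contraction defect

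### 5.1 Initial conditions

Up to an additive constant, a cnoidal profile is an equally spaced sum of solitons [25]:
$$
U_\ell(\xi)=\sum_{j\in\mathbb Z}Q(\xi-j\ell)=\text{const}+\frac{24m\mathrm K^2}{\ell^2}\operatorname{cn}^2\Big(\frac{2\mathrm K\xi}\ell;m\Big),\qquad \frac{\mathrm K}{\mathrm K'}=\frac{\ell}{2\pi}.
$$
Here $\mathrm K$ and $\mathrm K'$ are the complete elliptic integrals. The two sides have the same periods and principal parts. As $\ell\to\infty$, we have $1-m\sim16e^{-\ell/2}$.

Following [8, 9], the wave with a defect of length $d$ has period $L=N\ell+d$ and profile
$$
v_d(\xi)=U_\ell\big(\tfrac\ell2+(|\xi|-\tfrac d2)_+\big),\qquad|\xi|\le L/2 .
$$
This is an expansion defect for $d>0$ and a contraction defect for $d<0$. The crests are $x_j^0=\frac d2+(j-\frac12)\ell$ for $1\le j\le N$. Thus $r_0^0=\ell+d$, and the other gaps in a period equal $\ell$.

Fix $D\ge1$ and let $-D\le d\le D\ell$. Constants may now depend on $D$. Put $w_d=v_d-U$, with $U$ centred at $x^0$. Away from the joins,
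$$
|\partial^lw_d(\xi)|\lesssim e^{-\ell/2}e^{-(|\xi|-d/2)_+},\qquad|\xi|\le L/2,\quad l=0,1,2. \tag{5.1}
$$
To see this, let $\max(0,d/2)\le\xi\le L/2$. The solitons $j=1,\dots,N$ cancel in $w_d$, and all remaining centres lie at distance at least $\xi-\frac d2+\frac\ell2-D$. On the flat piece, both functions and their derivatives are $O(e^{-\ell/2})$. Evenness covers $\xi<0$.

From (5.1),
$$
\|w_d\|_{H^1}\lesssim\sqrt\ell\,e^{-\ell/2},\qquad|(Q_j,w_d)|\lesssim\ell e^{-\ell}. \tag{5.2}
$$
For $d\ge0$ the first bound also holds in $H^2$.

Define
$$
\delta^2=16e^{-\ell}+\omega^2,\qquad\mathcal E=\ell^{\,n+2}(\sigma^{1/4}+\delta).
$$
We allow perturbations in both directions:
$$
w^{0,-}=w_d+\phi^-,\qquad w^{0,+}=\phi^+,\qquad\|\phi^\pm\|_\pm\le D\ell\delta,\qquad\|\phi^\pm\|_{H^1}\le\tfrac12. \tag{5.3}
$$
The choice $\phi^\pm=0$ gives the unsmoothed profile $v_d$ for either sign of $d$.

For an expansion defect, (5.3) also contains the travelling-wave data $v=v_d$, $v_T=0$. They correspond to $\phi^-=-\phi^+=a_+^{-1}(1-\partial^2)w_d$. For this choice all the norms in (5.3) are $\lesssim\sqrt\sigma\|w_d\|_{H^2}$.

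### 5.2 Evolution and lifetime

**Theorem 2.** *Fix $N\ge2$ and $D,S\ge1$. Let $\ell$ be sufficiently large and $\mathcal E$ sufficiently small. Then the solution with data (5.3) exists for $0\le T\le S/\delta$, with $\|w\|_E\le C\ell\delta$, and the following hold.*

*(a) Let $\tilde r_j,\tilde p_j$ be the gaps and velocities of the solution of (1.3) with initial positions $x_j^0$ and velocities $\frac29(Q_j,\phi^++\phi^-)$. As long as $e^{-\tilde r_j}\le S\delta^2$ for all $j$,*
$$
|r_j-\tilde r_j|+\delta^{-1}|p_j-\tilde p_j|\le C\mathcal E. \tag{5.4}
$$

*(b) Suppose that $\|\phi^-\|\le\mathcal E\delta$, and that either $|d|\le D$ or $\Gamma=0$. Then (5.4) holds on the whole interval for the chain released from rest. If also $|d|\ge1/D$, there are $\tau_0,c_2>0$ such that, for $0\le T\le\tau_0/\delta$,*
$$
c_2(\delta T)^2-C\mathcal E\le\inf_{a\in\mathbb R}\|v(\cdot,T)-v_d(\cdot-a)\|\le C(\delta T)^2+C\mathcal E. \tag{5.5}
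$$
*All constants depend only on $N$, $D$ and $S$.*

*Proof.* We have $L\asymp\ell$ and $\Gamma L=\omega^2L^2/(8N)$. By (5.2), Theorem 1 applies with $\mu=C\ell\delta$. Its time interval contains $[0,S/\delta]$.

(a) Use the time $\delta T$ and the variables $r_j$ and $p_j/\delta$. By (2.8) and (5.2), they satisfy the integral equations of the chain with error $O(\mathcal E)$. The scaled vector field has a bounded Lipschitz constant where $|r_j-\tilde r_j|\le1$. Gronwall's inequality and continuity give (5.4).

(b) Since $\|\phi^+\|\lesssim\sqrt\sigma\ell\delta$, the initial velocities are $O(\mathcal E\delta)$ and can be absorbed in the error. The chain released from rest has energy $O(\delta^2)$. Hence $e^{-\tilde r_j}\lesssim\delta^2$ and $|\tilde p_j|\lesssim\delta$ at all times, and the argument of (a) applies.

At $T=0$, the defect gap has acceleration
$$
\Phi_1-\Phi_0=-32e^{-\ell}(1-e^{-d})-\omega^2d\,(1-1/N).
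$$
The two terms have the same sign, so the modulus is comparable to $\delta^2$. All second derivatives of the gaps are $O(\delta^2)$, and all third derivatives are $O(\delta^3)$. For small $\tau_0$ and $\delta T\le\tau_0$, it follows that
$$
|\tilde r_0-r_0^0|\asymp(\delta T)^2,\qquad|\tilde r_j-r_j^0|\lesssim(\delta T)^2. \tag{5.6}
$$
Aligning one crest and using (5.2) and (5.4) gives the upper bound in (5.5).

For the lower bound, let $\Delta$ be the infimum, which we may assume to be small. We have $\|Q-Q(\cdot-a)\|_{L^2(-1,1)}\gtrsim\min(1,|a|)$. So every $x_j$ lies within $C(\Delta+\mathcal E)$ of a crest of the optimal translate of $v_d$.

Both trains have $N$ crests per period, so this matching is an order-preserving bijection. Thus $r_0$ is within $C(\Delta+\mathcal E)$ of $\ell$ or of $\ell+d$. By (5.4), (5.6) and $|d|\ge1/D$, both distances are at least a constant times $(\delta T)^2$, less $C\mathcal E$. ∎

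Define the lifetime $T_*$ as the first time at which the distance in (5.5) reaches a fixed small level. Once $\mathcal E$ is much smaller than that level, (5.5) gives
$$
T_*\asymp\frac1\delta\asymp\Big[(1-m)^2+\frac\Gamma\ell\Big]^{-1/2}. \tag{5.7}
$$
For $\mathcal E\to0$ it is enough that $\ell\to\infty$ and $\sigma,\Gamma\le\ell^{-4n-12}$. Thus the amplitude and the rotation need only be logarithmically small in $1-m$. With an oscillating mean, Section 4.5 gives the same conclusions for $\hat u$ if also $\sigma\le\Gamma^3$.

### 5.3 KdV and Ostrovsky regimes

**KdV regime.** For $\Gamma=0$, (1.3) is the periodic Toda lattice and $\delta\sim(1-m)/4$. The lifetime has order $(1-m)^{-1}$ uniformly for $1\le d\le D\ell$, so short and long expansion defects last comparably long.

Taking $\ell=\sigma^{-1/(4n+12)}$, we see that Theorem 2 describes solutions of the full BKG equation up to times
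$$
T\asymp\exp\big(\tfrac12\sigma^{-1/(4n+12)}\big).
$$
The weakly-nonlinear estimates of [5] correspond to $T=O(1)$.

**Ostrovsky regime.** Let $|d|\le D$, $\|\phi^-\|\le\mathcal E\delta$ and $e^{-\ell}\ll\omega^2$. The Toda force is then a small perturbation in (1.3). Put $\mathcal E'=\mathcal E+e^{-\ell}/\omega^2$. For bounded $\omega T$ and $1\le j\le N$, Theorem 2(b) gives
$$
\begin{aligned}
r_j&=\frac LN+\Big(r_j^0-\frac LN\Big)\cos\omega T+O(\mathcal E'),\\
p_j&=\frac{\omega d}N\Big(j-\frac{N+1}2\Big)\sin\omega T+O(\omega\mathcal E').
\end{aligned} \tag{5.8}
$$
At $T=\pi/\omega$, an expansion defect has become a contraction defect of the same length, in a train of spacing $\ell+2d/N$. At $T=2\pi/\omega$ it is restored.

The integral of $v^2$ between the midpoints adjacent to $x_j$ equals $6+9p_j+\tilde O(\mu^2)$. So (5.8) also describes a transfer of wave energy. Initially, the crest just behind an expansion defect gains the most, and the crest just ahead loses the most. The transfer peaks at
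$$
T=\frac{\pi}{2\omega}\asymp(\ell/\Gamma)^{1/2}.
$$
For a pure cnoidal wave, $d=0$, it is absent at this order.

## 6 Concluding remarks

We have reduced the evolution of cnoidal waves with defects to the chain (1.3), with error estimates, for both the Ostrovsky equation and the bi-directional BKG equation. The solutions starting from these profiles do not travel rigidly. They keep their shape for a time of exact order (5.7), and the counter-propagating perturbations allowed in (5.3) do not change that order.

The result is consistent with the simulations in [9]. There $1-m\approx3.3\times10^{-4}$, $\beta_1=0.08$ and $\kappa\approx2.45$, and our time is $T\approx\beta_1\kappa^3\varepsilon t$. For $\gamma=0$, the scale $1/\delta$ corresponds to $\varepsilon t\approx10^4$, whereas the runs end at $\varepsilon t=100$. With rotation, the time scale $(\ell/\Gamma)^{1/2}$ is much shorter than the decay time $1/\Gamma$ of an isolated soliton. This agrees with the early response to a defect reported in [8, 9].

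These comparisons are only indicative. We have not computed $n$ or $\eta_0$, and we do not claim that the simulated parameters satisfy our hypotheses. The theorems also require a fixed number of crests, small perturbations and weak rotation, so the energy transfer in (5.8) is small. The order-one bursts and rogue waves observed in [9] remain outside their scope.
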